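# A short martingale proof of partial mixing for semi-random transposition shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pymar's partial mixing theorem concerns $k=o(\sqrt{n/\log n})$ given cards in a semi-random transposition shuffle of $n$ cards. It bounds their mixing time (i) by a one-card mixing time and (ii) by $n(\log k+3/2)$. We replace the coupling and renewal arguments in its proof by a one-page martingale argument whose error term is uniform in time. This gives (ii) for every shuffle, and (i) for every deterministic left hand and for random transpositions, in the larger range $k=o(\sqrt n)$. A short supplement gives (i) in the original range for every i.i.d. left hand. For left hands that are both random and time-dependent, we show that (i) as originally stated can fail, and we prove a corrected form valid for every shuffle.

## 1. Introduction

At step $s=1,2,\dots$ of a *semi-random transposition shuffle*, the left hand picks a position $L_s\in[n]$ with a prescribed law $\ell_s$, the right hand picks a uniform position $R_s$, and the cards in these positions are exchanged. All choices are independent.

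Follow $k$ distinct cards, with positions $X^1_t,\dots,X^k_t$ at time $t$. Let $d_k(t)$ be the total variation distance between their joint law and the uniform law on distinct $k$-tuples, maximised over starting positions. Put $t_k(\varepsilon)=\min\{t:d_k(t)<\varepsilon\}$.

### Previous results

The main theorem of Pymar [1, Theorem 1] asserts that, for $k=o(\sqrt{n/\log n})$, fixed $0<\delta<\varepsilon$ and large $n$, every such shuffle satisfies

$$
\text{(i)}\quad t_k(\varepsilon)\le t_1\big((\varepsilon-\delta)/k\big),
\qquad\qquad
\text{(ii)}\quad t_k(1/4)\le n(\log k+3/2).
$$

The proof in [1] shows that the $k$ cards are nearly independent. It couples $k+1$ decks using an auxiliary biased coin and examines four ways in which the coupling can fail. It also needs the number of times the left hand meets a tracked card, which it estimates by a renewal comparison and Chebyshev's inequality. A two-card version of the coupling, for the cyclic-to-random shuffle, appears earlier in Mossel, Peres and Sinclair [2]. I know of no other proof of the theorem.

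For the whole deck, [2] gives the bound $O(n\log n)$. Ganapathy [3] and Saloff-Coste and Zúñiga [4] sharpened it to $(1+o(1))n\log n$. Hermon and Pymar [5] compare $k$-particle mixing times with one- and two-particle mixing times for time-homogeneous interchange processes, up to constant factors. These results do not give (i) or (ii).

### What is new

Let $\rho_k(t)$ be the total variation distance between the joint law of $X^1_t,\dots,X^k_t$ and the product of its marginals, maximised over starting positions. Let $\beta$ be the supremum over $s$ of the *second largest* of the numbers $\ell_s(1),\dots,\ell_s(n)$. Thus $\beta=0$ for any deterministic left hand, including top-to-random and cyclic-to-random, and $\beta=1/n$ for random-to-random.

**Theorem 1.** *For every shuffle, every $k\le n$ and every $t\ge0$,*

$$
\rho_k(t)\le 24k^2(\beta+1/n)
\qquad\text{and}\qquad
d_k(t)\le k\,d_1(t)+25k^2(\beta+1/n).
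$$

Write $d_k^L$ for the distance $d_k$ of the shuffle conditioned on the whole sequence $L=(L_s)$.

**Theorem 2.** *Fix $0<\delta<\varepsilon$.*

- **(a)** *Every shuffle satisfies* (ii) *when $n\ge1000k^2$.*
- **(b)** *Inequality* (i) *holds when $25k^2(\beta+1/n)\le\delta$. In particular, when $n\ge 50k^2/\delta$ it holds for all deterministic left hands and for random-to-random.*
- **(c)** *Every shuffle satisfies* (i) *when $n\ge25k^2/\delta$, if $t_1$ is defined using $\mathbb E\,d_1^L$ in place of $d_1$.*
- **(d)** *If $\ell_s$ does not depend on $s$ and $k=o(\sqrt{n/\log n})$, then* (i) *holds for all large $n$.*

We do not prove (i) verbatim for all sequences $(\ell_s)$, because that statement is false.

**Theorem 3.** *For infinitely many $n$ there are a shuffle and a time $t_*$ with $d_1(t_*)=O(n^{-1/2})$ and $d_2(t_*)\ge10^{-7}$. Hence* (i) *fails for $\varepsilon=10^{-7}$, every $\delta\in(0,\varepsilon)$ and every $2\le k=o(\sqrt n)$.*

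The gap in [1] is in its Lemma 3. The auxiliary decks there share one left hand, so they are independent only conditionally on $L$. That argument therefore supports (ii) and the conditional form (c) of (i). Theorem 2 contains both in a larger range of $k$. It also gives (i) verbatim for all three shuffles to which [1] applies it.

Section 2 is the whole proof of Theorem 1 and Theorem 2(a)–(c). Section 3 adds (d), and Section 4 gives the counterexample. No result from the references is used.

The plan of comparing with a product measure is Pymar's. Lemma 4 below is a Lindeberg-type replacement argument for Doob martingales; for $k=2$ it comes down to the usual covariance formula. Inequality (3) is Doeblin's argument and corresponds to [1, Lemma 1]. The observation that a card picked by the left hand becomes uniform also underlies Broder's marking argument, as used in [2].

**Notation.** Put $\theta=1-1/n$. The uniform law $u$ on $[n]$ is preserved by every step. We write $\|\cdot\|$ for the $\ell^1$ norm. It is twice the total variation norm, and $\|f\otimes g\|=\|f\|\,\|g\|$.

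## 2. The main proof

Fix $t$ and the starting positions. Let $\mathcal F_s$ be generated by the first $s$ steps. Let $M^i_s$ be the conditional law of $X^i_t$ given $\mathcal F_s$. This is a vector-valued martingale, with increments $\Delta^i_s=M^i_s-M^i_{s-1}$.

**Lemma 4.**

$$
\Big\|\operatorname{law}(X^1_t,\dots,X^k_t)-\bigotimes_i\operatorname{law}(X^i_t)\Big\|
\le\sum_{i<j}\sum_{s=1}^t\mathbb E\big[\|\Delta^i_s\|\,\|\Delta^j_s\|\big].
$$

*Proof.* For probability vectors $\mu_i,\nu_i$ we have

$$
\bigotimes_i\nu_i-\bigotimes_i\mu_i
=\sum_j\nu_1\otimes\dots\otimes\nu_{j-1}\otimes(\nu_j-\mu_j)\otimes\mu_{j+1}\otimes\dots\otimes\mu_k,
\tag{1}
$$

and therefore

$$
\Big\|\bigotimes_i\nu_i-\bigotimes_i\mu_i\Big\|\le\sum_i\|\nu_i-\mu_i\|. \tag{2}
$$

Take $\nu_i=M^i_s$ and $\mu_i=M^i_{s-1}$. In the $j$th term of (1), replace $\nu_1,\dots,\nu_{j-1}$ by $\mu_1,\dots,\mu_{j-1}$. By (2), this changes the term by at most $\|\Delta^j_s\|\sum_{i<j}\|\Delta^i_s\|$ in norm. The new term has mean zero, since all its factors other than $\Delta^j_s$ are $\mathcal F_{s-1}$-measurable. Hence

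$$
\Big\|\mathbb E\bigotimes_iM^i_s-\mathbb E\bigotimes_iM^i_{s-1}\Big\|
\le\sum_{i<j}\mathbb E\big[\|\Delta^i_s\|\,\|\Delta^j_s\|\big].
$$

Now sum over $s$. At one end, $\bigotimes_iM^i_0$ is the product of the marginals. At the other, $M^i_t$ is the point mass at $X^i_t$, so $\mathbb E\bigotimes_iM^i_t$ is the joint law. ∎

We need two facts about a single card $X$. Let $P_{s,t}(x)$ be the law at time $t$ of a card that is at $x$ at time $s$. Let $I_s$ indicate that either hand picks the card at step $s$, and put

$$
a_s=\ell_s(X_{s-1})+1/n\ \ge\ \mathbb E[I_s\mid\mathcal F_{s-1}].
$$

**Lemma 5.** *For all $x,y$ and $s\le t$,*

$$
\|P_{s,t}(x)-P_{s,t}(y)\|\le2\theta^{t-s}, \tag{3}
$$

*and consequently $d_1(t)\le\theta^t$. Moreover,*

$$
\sum_{s=1}^t\theta^{t-s}\,\mathbb E a_s\le3. \tag{4}
$$

*Proof.* Wherever the card is, at step $r$ the right hand picks it with probability $1/n$, and it then lands at $L_r$. So every row of the one-step matrix dominates $\ell_r/n$. The matrix therefore contracts differences of probability vectors by the factor $\theta$, which gives (3). Averaging over $y$ gives $d_1(t)\le\theta^t$.

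Let $T$ be the first step at which the left hand picks the card. At that step the card moves to $R_T$. So, given $T=r$, its position is uniform at time $r$ and at every later time. Thus

$$
\mathbb E\,\ell_s(X_{s-1})=\mathbb P(L_s=X_{s-1})\le\mathbb P(T=s)+1/n. \tag{5}
$$

Since $\sum_s\mathbb P(T=s)\le1$ and $\sum_{s\le t}\theta^{t-s}\le n$, (4) follows. ∎

**Proof of Theorem 1.** For each card $M_s=P_{s,t}(X_s)$, so

$$
\Delta_s=Z_s-\mathbb E[Z_s\mid\mathcal F_{s-1}],
\qquad\text{where } Z_s=P_{s,t}(X_s)-P_{s,t}(X_{s-1}).
$$

By (3), $\|Z_s\|\le2\theta^{t-s}I_s$. Hence $\|\Delta_s\|\le2\theta^{t-s}(I_s+a_s)$.

Two distinct cards $i,j$ are both picked only if each hand takes one of them, so

$$
\mathbb E[I^i_sI^j_s\mid\mathcal F_{s-1}]=\frac{\ell_s(X^i_{s-1})+\ell_s(X^j_{s-1})}{n}\le a^i_sa^j_s. \tag{6}
$$

They occupy different positions, so $\min(a^i_s,a^j_s)\le\beta+1/n$. Therefore

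$$
\mathbb E\big[\|\Delta^i_s\|\,\|\Delta^j_s\|\,\big|\,\mathcal F_{s-1}\big]
\le16\,\theta^{t-s}a^i_sa^j_s
\le16(\beta+1/n)\,\theta^{t-s}(a^i_s+a^j_s).
$$

By (4), each pair $i<j$ contributes at most $96(\beta+1/n)$ in Lemma 4. This gives $\rho_k(t)\le24k^2(\beta+1/n)$.

By (2), the product of the marginals is within total variation distance $k\,d_1(t)$ of $u^{\otimes k}$. The uniform law on distinct $k$-tuples is $u^{\otimes k}$ conditioned on an event of probability at least $1-k^2/n$. So

$$
d_k(t)\le\rho_k(t)+k\,d_1(t)+k^2/n, \tag{7}
$$

which completes the proof. ∎

**Proof of Theorem 2(a)–(c).** For (b), apply Theorem 1 at $t=t_1((\varepsilon-\delta)/k)$.

For any shuffle, conditioning on $L$ makes $\beta=0$. By convexity of the norm,

$$
d_k(t)\le\mathbb E\,d^L_k(t)\le k\,\mathbb E\,d^L_1(t)+\frac{25k^2}{n}\le ke^{-t/n}+\frac{25k^2}{n}.
$$

The middle bound gives (c). If $n\ge1000k^2$ and $t=\lfloor n(\log k+3/2)\rfloor$, the last bound is at most $e^{-1.499}+0.025<1/4$. This gives (a). ∎

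## 3. Arbitrary i.i.d. left hands

Here we prove Theorem 2(d). Let $\ell_s=\ell$ for all $s$. We use time-homogeneity in place of the bound involving $\beta$.

First we show that, for any starting position $x$,

$$
\mathbb E a_s\le c_s:=1/s+3/n. \tag{8}
$$

By (5), it suffices to show $\mathbb P(T=s)\le1/s+1/n$. Before step $T$, the card can move only to the current position of the left hand. So there are two ways to have $T=s$.

- The left hand has not picked position $L_s$ before. Then $L_s=x$. This has probability at most $\ell(x)(1-\ell(x))^{s-1}\le1/s$.
- There is a last step $r<s$ with $L_r=L_s$, and the right hand picked the card at step $r$. Since $r$ is determined by $L$, this has probability at most $1/n$.

This proves (8).

By homogeneity, $\mathbb E[Z_s\mid\mathcal F_{s-1}]=P_{0,t+1-s}(x)-P_{0,t-s}(x)$ with $x=X_{s-1}$. Its norm is at most twice the probability that a card started at $x$ is picked at step $t+1-s$. By (8), this is at most $2c_{t+1-s}$. Hence

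$$
\|\Delta_s\|\le2\theta^{t-s}I_s+2\min\big(\theta^{t-s}a_s,\ c_{t+1-s}\big).
$$

Multiply these bounds for cards $i$ and $j$. Using the equality in (6) and $1/n\le c_{t+1-s}$, we obtain

$$
\mathbb E\big[\|\Delta^i_s\|\,\|\Delta^j_s\|\,\big|\,\mathcal F_{s-1}\big]\le12\,\theta^{t-s}c_{t+1-s}(a^i_s+a^j_s).
$$

For $t\ge1$, Lemma 4 and (8) now give

$$
\rho_k(t)\le6k^2\sum_{s=1}^t\theta^{t-s}c_sc_{t+1-s}
\le6k^2\Big[2(1+\log t)\Big(\frac1{t+1}+\frac3n\Big)+\frac9n\Big]. \tag{9}
$$

We may assume $k\ge2$ and $\varepsilon\le1$, since otherwise (i) is trivial. Take $t=t_1((\varepsilon-\delta)/k)$. By Lemma 5, $t\le n^2$ for large $n$.

Some position $x$ has $\ell(x)\le1/n$. A card started there is untouched at time $t$ with probability at least $1-2t/n$. So $1/2>d_1(t)\ge1-(2t+1)/n$, which gives $t+1>n/4$. The bound (9) is therefore $O(k^2\log n/n)=o(1)$, uniformly in $\ell$, and (7) gives (i). ∎

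## 4. The counterexample

We prove Theorem 3. One random choice of the left hand will give two cards opposite biases $h$ and $-h$, in random order. The biases cancel in each marginal but not in the joint law.

### The shuffle

Let $m$ be large and even, and put $N=m^2$, $n=N+2$ and $b=\lfloor n\log2\rfloor$. The positions are an $m\times m$ grid and two extra positions $p,q$. Let $A$ and $B$ be the left and right halves of the grid. The left hand goes through six phases.

1. It sweeps the grid row by row, picking each grid position once.
2. It is uniform on $A$ for $b$ steps.
3. It is uniform on $\{p,q\}$ for one step. Call this choice the *coin*.
4. It is uniform on $B$ for $b$ steps.
5. It picks $p$ and then $q$.
6. It sweeps the grid column by column, from left to right.

These phases take $t_*=2N+2b+3$ steps. Later steps are arbitrary.

Condition on the coin, so that $\beta=2/N$. Give a card the sign $\sigma=+1$ if it starts at the position chosen by the coin, $\sigma=-1$ if it starts at the other extra position, and $\sigma=0$ if it starts in the grid. All error terms for vectors below are in norm.

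**Claim.** *There is a vector $h$ with $\|h\|\ge1/2000$, not depending on the coin or the card, such that each card has conditional law $u+\sigma h+O(1/m)$ at time $t_*$.*

Assume the claim. For every card, $\sigma$ averages to zero over the coin, so $d_1(t_*)=O(1/m)$.

By Theorem 1, the cards started at $p$ and $q$ are conditionally independent up to an error $O(1/n)$. Their unconditional joint law is therefore

$$
\tfrac12(u+h)\otimes(u-h)+\tfrac12(u-h)\otimes(u+h)+O(1/m)
=u\otimes u-h\otimes h+O(1/m).
$$

So $d_2(t_*)\ge\frac12\|h\|^2-O(1/m)\ge10^{-7}$ for large $m$.

The distance $d_k(t)$ is nondecreasing in $k$ and nonincreasing in $t$. For $\varepsilon=10^{-7}$, $2\le k=o(\sqrt n)$ and large $m$, it follows that

$$
t_1\big((\varepsilon-\delta)/k\big)\le t_*<t_k(\varepsilon).
$$

It remains to prove the claim.

### Proof of the claim

At step $s$, a card moves from $x$ to $y\ne x$ with probability $(\ell_s(x)+\ell_s(y))/n$. So a signed vector of total mass $\bar\mu$ evolves by

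$$
\mu_s(y)=(\theta-\ell_s(y))\,\mu_{s-1}(y)+\frac{\bar\mu\,\ell_s(y)+\lambda_s}{n},
\qquad \lambda_s=\sum_x\ell_s(x)\mu_{s-1}(x). \tag{10}
$$

When $\mu_s$ is the law of a card, (5) gives $\sum_{s\le t_*}\lambda_s=O(1)$.

Consider a sweep of the grid in the order $y_1,\dots,y_N$, with time counted from its start. By (10), $\mu_s(y_s)=\bar\mu/n$. So after step $s+1$, the value at $y_s$ minus the value at $y_{s+1}$ is $(\lambda_{s+1}-\bar\mu/n)/n$. Each later step multiplies this difference by $\theta$, so

$$
\mu_N(y_s)-\mu_N(y_{s+1})=\theta^{N-s-1}\,\frac{\lambda_{s+1}-\bar\mu/n}{n}. \tag{11}
$$

**Step 1: columns in the same half have nearly equal mass.** Let $\mu$ be the conditional law of a card. In phase 1, the absolute values of the differences (11) sum to $O(1/n)$. Comparing two columns row by row, we see that their masses after phase 1 differ by $O(1/n)$.

In phases 2–5, $\ell_s$ is constant on $A$ and on $B$. By (10), the difference between the masses of two columns in the same half does not grow.

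**Step 2: the masses of the halves.** Put $w=\mu(\{p,q\})$ and $D=\mu(A)-\mu(B)$. By (10), up to $O(1/n)$, $w_s$ equals $\theta^s$ if the card started at an extra position that the left hand has not yet picked, and equals $0$ otherwise. By Step 1, $D=O(1/m)$ after phase 1.

In phase 2, (10) and the identity $2\mu(A)=1-w+D$ give

$$
w_s=\theta w_{s-1}+O(n^{-2}),\qquad
D_s=(1-2/n)D_{s-1}+w_{s-1}/n+O(n^{-2}).
$$

So each step multiplies $D-w$ by $1-2/n$, up to $O(n^{-2})$. Up to $O(1/n)$, phase 2 thus halves $w$ and divides $D-w$ by four. That is, it maps $(w,D)$ to $(w/2,(D+w)/4)$.

By symmetry, phase 4 maps $(w,D)$ to $(w/2,(D-w)/4)$. Phases 3 and 5 change $D$ by $O(1/n)$. Since $\theta^N=e^{-1}+O(1/n)$, the values of $e\cdot(w,D)$ are as follows, up to $O(1/m)$.

| After phase | $\sigma=+1$ | $\sigma=-1$ | $\sigma=0$ |
|---|---|---|---|
| 1 | $(1,\,0)$ | $(1,\,0)$ | $(0,0)$ |
| 2 | $(1/2,\,1/4)$ | $(1/2,\,1/4)$ | $(0,0)$ |
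| 3 | $(0,\,1/4)$ | $(1/2,\,1/4)$ | $(0,0)$ |
| 4 | $(0,\,1/16)$ | $(1/4,\,-1/16)$ | $(0,0)$ |
| 5 | $(0,\,1/16)$ | $(0,\,-1/16)$ | $(0,0)$ |

Let $f$ equal $2/N$ on $A$, $-2/N$ on $B$, and $0$ at $p,q$. By Steps 1 and 2, after phase 5 the masses of the columns and extra positions agree with those of $u+\sigma f/(32e)$, up to a total error $O(1/m)$.

**Step 3: the last sweep sees only these masses.** Let $S$ be the transition matrix of phase 6. Take $y,z$ in the same column, picked at steps $r<r'$ of this sweep, so that $r'-r<m$. By (10), the first $r-1$ steps just multiply the vector $\mathbf 1_y-\mathbf 1_z$ by $\theta^{r-1}$.

A card that is at $y$ just before step $r$ ends the sweep exactly uniform. So does a card at $z$, conditionally on the right hand missing it at steps $r,\dots,r'-1$. That event has probability at least $1-m/n$. Hence

$$
\|S(y,\cdot)-S(z,\cdot)\|\le2m/n=O(1/m).
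$$

By Step 2, the conditional law at time $t_*$ is therefore $u+\sigma h+O(1/m)$, where $h=fS/(32e)$.

**Step 4: $h$ is not small.** Run phase 6 from the vector $f$, for which $\bar\mu=0$. By (10), the positions of $A$ not yet swept keep the value $2/N$. So $\lambda_s=2/N$ for $s\le N/2$. Since $\theta^{n-1}\ge1/e$, (11) gives

$$
(fS)(y_s)-(fS)(y_{s+1})\ge\frac{2}{eNn}\qquad(1\le s<N/2).
$$

Thus $fS$ differs by at least $1/(2en)$ across each of the $N/4$ disjoint pairs $(y_s,y_{s+N/4})$, $1\le s\le N/4$. It follows that $\|fS\|\ge N/(8en)$. Hence $\|h\|\ge N/(256e^2n)\ge1/2000$ for large $m$. This proves the claim, and with it Theorem 3. ∎
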